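\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B^n}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}

\title{Symmetric differentials and holomorphic extensions of minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36, Secondary 32A22, 32E30, 32Q05.}
\keywords{ball quotients, symmetric differentials, jet extension, Liouville theorem, iterated logarithm}

\begin{document}

\begin{abstract}
Let $\Sigma=\B/\Gamma$ be a compact ball quotient, let $\Omega=(\B\times\B)/\Gamma$, and let $d$ be the hyperbolic distance, regarded as a function on $\Omega$. We prove that every symmetric differential on $\Sigma$ extends from the diagonal to a holomorphic function on $\Omega$ of growth $O(\sqrt{d\log\log d})$. This rate is optimal: a holomorphic function of growth $o(\sqrt{d\log\log d})$ is constant. The extensions are given by one linear map, whose image is a dense subspace of $\OO(\Omega)$ and of every radially weighted $L^p$ Bergman space, $0<p<\infty$, that contains a nonconstant function. We determine these weights. Bounded symmetric differentials have extensions of the same growth when $\Sigma$ is not compact.
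\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free discrete group of automorphisms of the unit ball $\B$. Put $\Sigma=\B/\Gamma$ and $\Omega=(\B\times\B)/\Gamma$, where $\Gamma$ acts diagonally, and let $D\cong\Sigma$ be the image of the diagonal in $\Omega$. The hyperbolic distance $d$ descends to $\Omega$. We normalize it by
$$
\frac1{\cosh^2(d(z,w)/2)}=\delta(z,w):=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2},
$$
so that $d=\log(1/\delta)+O(1)$. Suppose that $f\in\OO(\Omega)$ satisfies
$$
f(z,w)=\psi_z(w-z)+O(|w-z|^{m+1})
$$
with $\psi_z$ a homogeneous polynomial of degree $m$. Then $\psi$ belongs to $H^0(\Sigma,S^mT^*_\Sigma)$, and we call $f$ an \emph{extension} of $\psi$. If $\psi\ne0$, we call it the \emph{leading term} of $f$.

For compact $\Sigma$, Adachi \cite{Adachi} ($n=1$) and Lee and Seo \cite{LS1} (all $n$) constructed an injective linear extension map
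$$
\Phi\colon\bigoplus_mH^0(\Sigma,S^mT^*_\Sigma)\to\bigcap_{\alpha>-1}A^2_\alpha(\Omega),
$$
where $A^2_\alpha(\Omega)$ is the Bergman space with weight $\delta^\alpha$. The 2020 version of \cite{LS1} requires $m\ge n+2$. Its authors later treated all $m\geq0$, in which case the image is dense in $\OO(\Omega)$; see \cite[Theorem 1.1]{LS2}, which also covers totally geodesic embeddings. They considered quotients of finite volume in \cite{LS3} and gave an integral formula for $\Phi$ in \cite{LS4}. In the opposite direction, it is shown in \cite{Adachi}, and under a vanishing hypothesis in the 2020 version of \cite{LS1}, that the Hardy space $A^2_{-1}(\Omega)$ consists of constants.

These results do not say how slowly an extension can grow. The map $\Phi$ can produce growth of order $d$: if $n=1$ and $\psi\neq 0$ is a one-form, then $\Phi(\psi)=\int_z^w\psi$ grows linearly along any closed geodesic with nonzero period. We show that the least possible growth is $v(d)$, where
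$$
v(t):=\sqrt{t\log\log(t+e^e)}.
$$

For compact $\Sigma$ and $0<p\le\infty$, let $M_p(f,t)$ be the $L^p$ mean of $f$ on $\{d=t\}$, for the probability measure that lifts to an $\mathrm{Aut}(\B)$-invariant measure. A \emph{radial weight} is a finite positive measure $\nu$ on $[0,\infty)$ with unbounded support. For $p<\infty$ we set
$$
A^p_\nu(\Omega):=\Big\{f\in\OO(\Omega):\|f\|^p:=\int M_p(f,t)^p\,d\nu(t)<\infty\Big\}.
$$
The spaces $A^2_\alpha(\Omega)$ are of this form, with $d\nu\asymp e^{-(\alpha+1)t}dt$ for large $t$.

\begin{theorem}\label{main}
Let $\Sigma$ be compact. There is an injective linear map
$$
\Phi_*\colon\bigoplus_{m=0}^\infty H^0(\Sigma,S^mT^*_\Sigma)\to\Big\{f\in\OO(\Omega):\sup_\Omega\frac{|f|}{1+v(d)}<\infty\Big\}
$$
which sends each symmetric differential to an extension of it and has the following properties.
\begin{enumerate}
\item Its image is dense in $\OO(\Omega)$ for the compact open topology.
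\item Each $f$ in the image satisfies $M_p(f,t)\le C_f\sqrt{(1+p)(1+t)}$ for all $p,t>0$.
\item Its image is a norm dense subspace of every space $A^p_\nu(\Omega)$, $0<p<\infty$, which contains a nonconstant function.
\end{enumerate}
\end{theorem}

Neither growth rate can be lowered, even for a single nonconstant function.

\begin{theorem}\label{liouville}
If $\Sigma$ is compact and $f\in\OO(\Omega)$ is nonconstant, then
$$
\limsup_{t\to\infty}\frac{M_\infty(f,t)}{\sqrt{t\log\log t}}>0
\qquad\text{and}\qquad
\liminf_{t\to\infty}\frac{M_p(f,t)}{\sqrt t}>0\quad\text{for every }p>0.
$$
\end{theorem}

The two theorems together give the exact range of weights.

\begin{corollary}
Let $\Sigma$ be compact and $0<p<\infty$. Then $A^p_\nu(\Omega)\ne\mathbb C$ if and only if $\int t^{p/2}d\nu(t)<\infty$.
\end{corollary}

The construction itself does not use compactness. Let $\|\psi\|_\infty$ be the supremum of $|\psi|$ on unit tangent vectors.

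\begin{theorem}\label{general}
Let $\Gamma$ be any torsion-free discrete subgroup of $\mathrm{Aut}(\B)$. Every bounded $\psi\in H^0(\Sigma,S^mT^*_\Sigma)$, $m\ge1$, has an extension $f$ with $|f|\le C_{n,m}\|\psi\|_\infty\,v(d)$.
\end{theorem}

We claim optimality only for compact $\Sigma$, and $\Phi_*$, unlike $\Phi$, depends on choices.

The extensions are obtained in the following way. We start from a function $f$ which is additive along geodesics up to a bounded error. On the region $d\lesssim2^k$ it exceeds a large multiple of $\sqrt{2^k\log k}$ only on a small set. We remove these values by passing to $f_k=f/(1+H_k)$, where $H_k$ is holomorphic with positive real part. The differences $f_k-f_{k+1}$ are rarely large. This allows us to approximate them on much larger regions with the same bound, up to a constant factor. An induction on scales then glues the $f_k$ together.

The main point is to make $H_k$ holomorphic in both variables and $\Gamma$-invariant (Lemma \ref{two}). Several ingredients have older sources. Division by $1+H$ is the analytic cut-off used in the interpolation of Hardy spaces \cite{Kislyakov}. Lemma \ref{one} is a pluriharmonic form of Makarov's exponential estimate \cite{Makarov}, proved in the manner of Azuma's inequality. Lemma \ref{two} combines the convergence factor of Ohsawa's series $\sum(\gamma z-\gamma w)^N$ (see \cite{Adachi,LS1}) with a Hankel operator estimate of the kind studied in \cite{CG}. Almost additive functions are analogous to quasimorphisms, for which an iterated logarithm law holds along almost every random path \cite{BH}; the bound in Theorem \ref{main} holds at every point.

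Unless otherwise stated, $C$ and $c$ are positive constants that depend only on $n$ and may change from line to line.

\section{Preliminaries}

We refer to \cite{Zhu} for function theory on the ball. Let $T_x$ be the usual involution of $\B$ exchanging $0$ and $x$, let $dV$ be normalized Lebesgue measure, and let $P$ be the Bergman projection, with kernel $(1-\zeta\cdot\bar\xi)^{-n-1}$. The sectional curvature of $d$ lies in $[-1,-1/4]$. We write $B(x,r)$ for metric balls, $\mathrm{vol}$ for the Riemannian volume, and $[z,w]$ for geodesic segments. For $s\in\mathbb R$, let $[z,w]_s$ be the point of $[z,w]$ at distance $\min(\max(s,0),d(z,w))$ from $z$. For $t\geq0$ put
$$
\pi_{x,t}(z):=T_x\big(\tanh(t/2)\,T_xz\big),
$$
which is holomorphic in $z$.

\begin{lemma}\label{geom}\hfill
\begin{enumerate}
\item $d(x,\pi_{x,t}z)\le t$ and $d(\pi_{x,t}z,[x,z]_t)\le e^{-|t-d(x,z)|}$.
\item $d([x,z]_t,[y,z]_t)\le3d(x,y)$.
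\item If $d(w,w')\le\ell$ and $s\le s_0:=d(z,w)-\ell$, then $d([z,w]_s,[z,w']_s)\le\ell e^{(s-s_0)/2}$.
\item With $N:=2n+1$, we have $\int_{\B}|T_xz-T_xw|^N\,d\mathrm{vol}(x)\le Cd(z,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a=d(x,z)$, then $\pi_{x,t}z$ lies on $[x,z]$ at distance $\log\frac{1+e^{a+t}}{e^a+e^t}$ from $x$.

(2) Let $y'$ divide $[y,z]$ in the ratio in which $x'=[x,z]_t$ divides $[x,z]$. By convexity $d(x',y')\le d(x,y)$. Both $d(y',z)$ and $d([y,z]_t,z)$ differ from $d(x',z)$ by at most $d(x,y)$.

(3) We may assume $s>0$. The segment $[w,w']$ avoids $B(z,s_0)$. Outside this ball, radial projection to $\partial B(z,s)$ multiplies lengths by at most $\sinh(s/2)/\sinh(s_0/2)$.

(4) The Euclidean line element at $y$ is at most $e^{-d(0,y)/2}ds$. Hence $|T_xz-T_xw|\le\int_{[z,w]}e^{-d(x,y)/2}ds(y)$. A geodesic spends time at most $2r$ in $B(x,r)$, so H\"older's inequality gives
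$$
|T_xz-T_xw|^N\le C\int_{[z,w]}e^{-(n+1/4)d(x,y)}ds(y).
$$
Now integrate in $x$, using $\mathrm{vol}\,B(y,r)\le Ce^{nr}$.
\end{proof}

We identify functions on $\Omega$ with $\Gamma$-invariant functions on $\B\times\B$. Put $\Omega_L:=\{d<L\}$, and write $\OO_0$ for holomorphic functions vanishing on $D$. Let $N_p(f,t)$ be the supremum over $z$ of the $L^p$ mean of $f(z,\cdot)$ on $\partial B(z,t)$. Thus $M_p\le N_p$ when $\Sigma$ is compact.

Two standard facts will be used repeatedly. By the Schwarz lemma, a holomorphic function bounded by $1$ on $B(x,1)$ has gradient at most $C$ at $x$. By Harnack's inequality, if $W\in\OO(\Omega_{L+1})$, $\re W\ge0$ and $W|_D$ is a constant $\eta\geq 0$, then $|W|\le C_L\eta$ on $\Omega_L$.

\section{Averaging operators and holomorphic cut-off functions}

\subsection{Averages along geodesics}
For $z,w\in\B$ consider the curve
$$
\sigma(s)=\frac{z+ke^sw}{1+ke^s},\qquad k=1-z\cdot\bar w,\quad s\in\mathbb R.
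$$
It is the projectivization of $Z+e^sW$, where $Z,W\in\mathbb C^{n,1}$ are lifts of $z,w$ whose Hermitian product is real and negative. Hence it is $\mathrm{Aut}(\B)$-equivariant up to translation of $s$. For $z=-w$ it is $\tanh(s/2)w$, again up to translation. So $\sigma$ runs through $[z,w]$ with speed at most $1$. By Lemma \ref{geom}(1) we can translate $s$ so that
\begin{equation}\label{sigma}
d(\sigma(s),[z,w]_s)\le e^{-|s|}+e^{-|s-d(z,w)|}.
\end{equation}
For $\ell\ge2$ and $u\in\OO_0(\Omega_{2\ell})$ define
$$
\A_\ell u(z,w):=\frac1\ell\int_{\mathbb R}u(\sigma(s),\sigma(s+\ell))\,ds.
$$
For $n=1$ this is an invariant operator of Volterra type; compare \cite{FV}.

\begin{definition}
A function $f\in\OO_0(\Omega)$ is \emph{$\ell$-additive}, $\ell\geq2$, if
\begin{enumerate}
\item[(a)] $|f(z,w)-f(z',w')|\le1$ whenever $d(z,z')\le\ell$ and $d(w,w')\le\ell$;
\item[(b)] $|f(z,w)-f(z,y)-f(y,w)|\le1$ whenever $y\in[z,w]$.
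\end{enumerate}
\end{definition}

\begin{lemma}\label{average}
The function $\A_\ell u$ belongs to $\OO_0(\Omega)$ and vanishes along $D$ to at least the order of $u$. Moreover:
\begin{enumerate}
\item If $|u|\le1$, then $|\A_\ell u-u|\le Cd/\ell$ on $\Omega_{2\ell}$, and $\A_\ell u/C_0$ is $\ell$-additive for a constant $C_0=C_0(n)$.
\item If $L+2\le\ell$, then $\sup_{\Omega_L}|\A_\ell u-u|\le C(1+L)\ell^{-1}\sup_{\Omega_{L+2}}|u|$.
\item If $|u|\le\re W$, where $W\in\OO(\Omega_{2\ell})$ and $W|_D=\eta>0$, then
$$|\A_\ell u|\le\re\A_\ell(W-\eta)+C\eta(1+d/\ell).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $k$ as an independent variable. For $(z,w,k)$ near $(z_0,w_0,1-z_0\cdot\bar w_0)$, the pairs $(\sigma(s),\sigma(s+\ell))$ stay in a compact subset of $\{d<2\ell\}$, and the integrand is $O(e^{-|s|})$. So the integral is holomorphic in $(z,w,k)$. It is unchanged when $k$ is multiplied by a positive number, and is therefore independent of $k$. Thus $\A_\ell u$ is holomorphic. Put $\rho(s)=d(\sigma(s),\sigma(s+\ell))$. Then $\rho\le d$ and $\int\rho\,ds=\ell d$, which gives the assertion on the order of vanishing.

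(1) The function $u$ is $C$-Lipschitz on $\{d\le\ell\}$. By \eqref{sigma}, $\A_\ell u$ differs by at most $C/\ell$ from
$$
I(z,w):=\frac1\ell\int_{\mathbb R}u([z,w]_s,[z,w]_{s+\ell})\,ds.
$$
The integrand vanishes outside $[-\ell,d]$ and equals $u(z,w)$ for $d-\ell\le s\le0$. Hence $|\A_\ell u-u|\le C(1+d)/\ell$, and the Schwarz lemma improves this to $Cd/\ell$. The same argument proves (2).

If $y=[z,w]_t$ with $0\leq t\leq d$, only the range $t-\ell\le s\le t$ contributes to $I(z,w)-I(z,y)-I(y,w)$. This gives (b) up to a constant. If $d(w,w')\le\ell$, then by Lemma \ref{geom}(3) the range $s\le d(z,w)-2\ell$ contributes at most $C$ to $I(z,w)-I(z,w')$. The rest of the support has length at most $3\ell$. The first variable is treated symmetrically, and (a) follows up to a constant.

(3) We have $|u|-\re W+\eta\le\eta$ everywhere. By the Harnack and Schwarz inequalities this function is at most $C\eta d$ on $\Omega_1$. Finally $\int\min(1,\rho)\,ds\le C(d+\ell)$ by \eqref{sigma}.
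\end{proof}

The next lemma applies Adachi's formula \cite{Adachi} on the complex line through $z$ and $w$.

\begin{lemma}\label{linear}
A bounded symmetric differential $\psi$ of degree $m\ge1$ has an extension $g$ with $|g|\le C_m\|\psi\|_\infty d$.
\end{lemma}

\begin{proof}
The integral $\int_{\mathbb R}\psi_{\sigma(s)}(\sigma'(s))\,ds$ is $\Gamma$-invariant. As above, it is holomorphic and locally independent of $k$. Since $\sigma$ has speed at most $1$, it is bounded by $\|\psi\|_\infty d$. For $w$ near $z$ we may take $k=1$, and it becomes
$$
\int_0^1\psi_{z+t(w-z)}(w-z)\,t^{m-1}(1-t)^{m-1}dt.
$$
Divide by $\int_0^1t^{m-1}(1-t)^{m-1}dt$.
\end{proof}

\subsection{Pluriharmonic majorants}
A \emph{majorant of mass $\eta>0$} is a continuous $\Gamma$-invariant function $\phi(x,z)$ on $\B\times\B$, holomorphic in $z$, such that $\re\phi>0$ and $\phi(x,x)=\eta$.

\begin{lemma}\label{one}
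Let $f$ be $\ell$-additive, let $j\ge1$ be an integer and let $\lambda>0$. There is a majorant $\phi$ of mass $Ce^{-c\lambda^2}$ such that $\re\phi(x,z)\ge1$ whenever $z'=[x,z]_{j\ell}$ satisfies
$$\max\big(|f(x,z')|,|f(z',x)|\big)\ge\lambda\sqrt j.$$
In particular,
\begin{equation}\label{gauss}
N_p(f,t)\le C\sqrt{p(1+t/\ell)}\qquad(1\le p<\infty).
\end{equation}
\end{lemma}

\begin{proof}
Since $|f|\le j$ on $\{d\le j\ell\}$, we may assume $\lambda\le\sqrt j$. Fix $x$, and let $F(\zeta)$ be one of the eight functions $\epsilon f(x,T_x\zeta)$, $\epsilon f(T_x\zeta,x)$ with $\epsilon^4=1$. Then $F(0)=0$ and $F$ is $C$-Lipschitz for $d$. For small $a>0$ put
$$
r_i=\tanh(i\ell/2),\qquad b_i(\zeta)=e^{a\re F(r_i\zeta)},\qquad\Delta_i(\zeta)=F(r_{i+1}\zeta)-F(r_i\zeta).
$$
We claim that, for $a\le c$,
\begin{equation}\label{hankel}
|P(b_i\Delta_i)-b_i\Delta_i|\le Ca\,b_i.
\end{equation}
Write $h=1-r_i$ and $q=|1-\zeta\cdot\bar\xi|$. As $P\Delta_i=\Delta_i$, the left side at $\zeta$ is at most
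$$
\int q^{-n-1}|b_i(\xi)-b_i(\zeta)|\,|\Delta_i(\xi)|\,dV(\xi).
$$
The formula for $d$ gives $\cosh(d(r_i\zeta,r_i\xi)/2)\le1+q/h$. Hence, for small $a$,
$$
|b_i(\xi)-b_i(\zeta)|\le Ca\,b_i(\zeta)\min\big((q/h)^{1/2},(q/h)^{1/4}\big).
$$
Since $d(r_i\xi,r_{i+1}\xi)\le\min(\ell,2h/(1-|\xi|))$, we have both $|\Delta_i|\le1$ and $|\Delta_i(\xi)|\le Ch^{1/2}(1-|\xi|)^{-1/2}$. Also
$$\int_{\{q\le s\}}(1-|\xi|)^{-\beta}dV\le Cs^{n+1-\beta}\qquad(\beta=0,\tfrac12).$$
So the shell $s/2<q\le s$ contributes at most $Ca\,b_i(\zeta)\min((s/h)^{1/2},(h/s)^{1/4})$. Summing over dyadic $s$ proves \eqref{hankel}.

It follows that $|P(b_i\Delta_i)(0)|\le Ca$ and
$$
b_{i+1}\le b_i(1+a\re\Delta_i+a^2)\le(1+C_1a^2)b_i+a\re P(b_i\Delta_i)
$$
for a constant $C_1$. Define holomorphic functions by $\varphi_0=1$ and $\varphi_{i+1}=(1+C_1a^2)\varphi_i+aP(b_i\Delta_i)$. Then $\re\varphi_j\ge b_j$ and $|\varphi_j(0)|\le e^{Ca^2j}$.

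Sum $\varphi_j(T_xz)$ over the eight choices of $F$. The sum is continuous in $(x,z)$, and it is $\Gamma$-invariant because the construction commutes with unitary maps. By Lemma \ref{geom}(1) its real part is at least $e^{a(\lambda\sqrt j-1)/2}$ at the points in the statement. Divide by this number and take $a=c\lambda/\sqrt j$. The value at $(x,x)$ then has modulus at most $Ce^{-c\lambda^2}$, and adding a function of $x$ with nonnegative real part gives $\phi$. The mean of $\re\phi(x,\cdot)$ on a sphere about $x$ is its mass, so Chebyshev's inequality yields \eqref{gauss}.
\end{proof}

Given a majorant $\phi$, call $y\in[z,w]$ \emph{marked} if $d(y,z),d(y,w)\ge1$ and
$$
\re\phi(x,z)\ge1,\quad\re\phi(x,w)\ge1\qquad\text{for all }x\in B(y,1).
$$
Let $m_\phi(z,w)$ be the length of the set of marked points.

\begin{lemma}\label{two}
For each majorant $\phi$ of mass $\eta$ there is $H\in\OO_0(\Omega)$ with
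$$|H|\le Cd\qquad\text{and}\qquad\re H\ge m_\phi-C\eta^cd.$$
\end{lemma}

\begin{proof}
Let $h_x(\zeta)$ be the principal fourth root of $\phi/(1+\phi)$ at $(x,T_x\zeta)$. Then $|h_x|\le1$ and $|\arg h_x|<\pi/8$. Hence $\int|h_x|\,dV\le2\re h_x(0)\le2\eta^{1/4}$. Let $q=|1-\zeta\cdot\bar\xi|$, so that $|\zeta-\xi|^2\le2q$. For a multi-index $I$ with $|I|\le N=2n+1$ and any $s>0$,
$$
|P(\bar\zeta^Ih_x)-\bar\zeta^Ih_x|\le C\int q^{-n-1/2}|h_x(\xi)|\,dV(\xi)\le Cs^{1/2}+Cs^{-n-1/2}\int|h_x|\,dV.
$$
A suitable choice of $s$ makes this at most $C\min(1,\eta^c)$. Define a holomorphic function of $(\zeta,\xi)$ by
$$
\kappa_x(\zeta,\xi)=\iint\frac{\big((\zeta-\xi)\cdot\overline{(\zeta'-\xi')}\big)^N\,h_x(\zeta')h_x(\xi')}{(1-\zeta\cdot\bar\zeta')^{n+1}(1-\xi\cdot\bar\xi')^{n+1}}\,dV(\zeta')\,dV(\xi').
$$
The $N$-th power is a polynomial in $\bar\zeta',\bar\xi'$ with coefficients $O(|\zeta-\xi|^N)$. Applying the last estimate to each monomial gives
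\begin{equation}\label{kappa}
\big|\kappa_x(\zeta,\xi)-|\zeta-\xi|^{2N}h_x(\zeta)h_x(\xi)\big|\le C\min(1,\eta^c)|\zeta-\xi|^N.
\end{equation}
Put
$$
H(z,w)=\int_{\B}\kappa_x(T_xz,T_xw)\,d\mathrm{vol}(x).
$$
By Lemma \ref{geom}(4), $H$ is holomorphic and $|H|\le Cd$. It is $\Gamma$-invariant because $T_{\gamma x}\gamma T_x$ is unitary.

The product $h_x(T_xz)h_x(T_xw)$ always has positive real part. If $x\in B(y,1)$ with $y$ marked, this real part is at least $1/2$. For such $x$ we also have $|T_xz-T_xw|\ge c$, since $|T_yz-T_yw|\ge2\tanh(1/2)$ and $T_yT_x$ is $C$-Lipschitz for the Euclidean metric. By Fubini's theorem these $x$ fill a volume of at least $c\,m_\phi(z,w)$. Thus \eqref{kappa} gives $\re H\ge c\,m_\phi-C\eta^cd$. It remains to multiply $H$ by a constant.
\end{proof}

\subsection{Cut-off functions}

\begin{proposition}\label{cutoff}
There is $\lambda_*=\lambda_*(n)$ with the following property. If $f$ is $\ell$-additive, $J\ge1$ is an integer and $\lambda\ge\lambda_*$, then there is $H\in\OO(\Omega_{J\ell})$ with
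$$
\re H>0,\qquad H|_D=e^{-c\lambda^2},\qquad|f|\le\lambda\sqrt J\,|1+H|.
$$
\end{proposition}

\begin{proof}
Fix $\mu\ge\lambda_*$ and put $Q=2^{17}$. Let $\theta\in[1,J]$ be a power of $2$. Apply Lemma \ref{one} for $j=\theta,2\theta,\dots,Q\theta$, choosing its parameter each time so that the threshold is $\mu(J\theta)^{1/4}$. The sum $\phi_\theta$ of these majorants has mass at most $Ce^{-c\mu^2\sqrt{J/\theta}}$. Let $H_{\mu,\theta}$ be the function given by Lemma \ref{two}, and put $H_\mu=\sum_\theta H_{\mu,\theta}/(\theta\ell)$. On $\Omega_{J\ell}$,
\begin{equation}\label{Hmu}
\re H_\mu\ge\sum_\theta\frac{m_{\phi_\theta}}{\theta\ell}-C\sum_\theta\frac J\theta e^{-c\mu^2\sqrt{J/\theta}}\ge\sum_\theta\frac{m_{\phi_\theta}}{\theta\ell}-Ce^{-c\mu^2}.
\end{equation}

We claim that the last sum is at least $1$ if $d(z,w)<J\ell$ and $|f(z,w)|\ge\mu\sqrt J$. Put $g(t)=f(z,[z,w]_{t\ell})$ and
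$$
M=\max_{s,t\in\mathbb R}\frac{|g(t)-g(s)|}{(1+|t-s|)^{1/4}}\ge\frac12\mu J^{1/4}.
$$
The maximum is attained at some $0\le t_0<t_2\le J$. Let $T=1+t_2-t_0$. By (a), $MT^{1/4}\le T$, so $T\ge Q$ if $\lambda_*$ is large. Take the power of two $\theta$ with $T/Q\le\theta<2T/Q$; it lies in $[1,J]$. Choose $t_1\in(t_0,t_2)$ such that $|g(t_1)-g(t_0)|$ and $|g(t_2)-g(t_1)|$ are both at least $\frac12MT^{1/4}$. Choose $j_1,j_2\in\{\theta,\dots,Q\theta\}$, multiples of $\theta$, within $\theta$ of $t_1-t_0$ and $t_2-t_1$ respectively. For $|t-t_1|\le\theta$, both $|g(t)-g(t-j_1)|$ and $|g(t+j_2)-g(t)|$ are at least
$$
\tfrac12MT^{1/4}-2M(3\theta)^{1/4}\ge5M\theta^{1/4}\ge2\mu(J\theta)^{1/4}.
$$
In particular $y=[z,w]_{t\ell}$ is at distance at least $1$ from $z$ and $w$. For $x\in B(y,1)$, properties (a), (b) and Lemma \ref{geom}(2) show that $|f([x,z]_{j_1\ell},x)|$ and $|f(x,[x,w]_{j_2\ell})|$ are at least $2\mu(J\theta)^{1/4}-3\ge\mu(J\theta)^{1/4}$. So $y$ is marked for $\phi_\theta$. Hence $m_{\phi_\theta}(z,w)\ge2\theta\ell$, which proves the claim.

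Finally let $H=e^{-c\lambda^2}+\sum H_\mu$, where $\mu$ runs over the positive integer multiples of $\lambda$ not exceeding $\sqrt J$. For small $c$ and large $\lambda_*$, the constant term exceeds the sum of the errors in \eqref{Hmu}. Since $|f|\le J$ on $\Omega_{J\ell}$, we get $\re H>\lfloor|f|/(\lambda\sqrt J)\rfloor$.
\end{proof}

The second cut-off applies to a bounded function which is rarely large.

\begin{proposition}\label{rare}
There are $\eta_*,c_1>0$, depending only on $n$, with the following property. Let $L\ge2$, $R\in\OO_0(\Omega_{2L})$ and $W\in\OO(\Omega_{2L})$ satisfy
$$|R|\le\min(1,\re W),\qquad W|_D=\eta\in(0,\eta_*].$$
Put $K=\eta^{-c_1}$. Then there is $R'\in\OO_0(\Omega_{2KL})$, vanishing along $D$ to at least the order of $R$, such that
$$
|R'|\le C,\qquad N_1(R',t)\le C\sqrt\eta\quad(t<2KL),\qquad|R'-R|\le Cd/L\ \text{ on }\Omega_{2L}.
$$
\end{proposition}

\begin{proof}
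Put $f=\A_LR$ and $G=\A_L(W-\eta)$. By Lemma \ref{average}, $f/C_0$ is $L$-additive and
\begin{equation}\label{dom}
|f|<\re G+C_2K\eta\qquad\text{on }\{d\le3KL\}
\end{equation}
for a constant $C_2$. With $z'=\pi_{x,3KL}(z)$, define
$$\phi(x,z)=G(x,z')+G(z',x)+2C_2K\eta.$$
This is a majorant of mass $2C_2K\eta$, and $\re\phi(x,z)>|f(x,z')|+|f(z',x)|$. Moreover $d(z,z')\le1$ when $d(x,z)\le3KL$.

Let $d(z,w)<2KL$. By (a) and (b), every $y\in[z,w]$ with
$$C_0+1\le|f(z,y)|\le|f(z,w)|-2C_0-1$$
is marked. Along the segment, $|f(z,\cdot)|$ passes from $0$ to $|f(z,w)|$, and it changes by at most $C_0$ over length $L$. Hence $m_\phi/L\ge|f|/C_0-C$.

Take $H$ from Lemma \ref{two}. On $\Omega_{2KL}$ we have $\re H/L\ge m_\phi/L-CK(K\eta)^c$. Choose first $c_1\le1/2$ and then $\eta_*$ so small that the error is at most $1/2$. Then $|1+H/L|\ge c(1+|f|)$, so
$$R':=\frac f{1+H/L}$$
satisfies $|R'|\le C\min(1,|f|)$. The mean of $\re G(z,\cdot)$ on spheres about $z$ is zero, so \eqref{dom} gives the bound on $N_1$. Finally $|R'-f|=|R'H|/L\le Cd/L$, and Lemma \ref{average}(1) bounds $f-R$.
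\end{proof}

\section{Construction of holomorphic functions of minimal growth on $\Omega$}

\subsection{Induction on scales}
For $4\le p\le\infty$ and $t>0$ put
$$\omega_p(t):=\min\big(t,\sqrt{pt},v(t)\big).$$
Note that $\omega_p(t/s)\le\omega_p(t)/\sqrt s$ for $s\ge1$. Let $\mathcal E$ be the Banach space of those $f\in\OO_0(\Omega)$ for which
$$\|f\|_{\mathcal E}:=\sup_{4\le p\le\infty}\ \sup_{t>0}\frac{N_p(f,t)}{\omega_p(t)}<\infty.$$

\begin{proposition}\label{runge}
There is $B=B(n)$ with the following property. For $\ell\ge2$ and $u\in\OO_0(\Omega_{2\ell})$ with $|u|\le1$, there is $U\in\OO_0(\Omega)$, vanishing along $D$ to at least the order of $u$, such that
\begin{equation}\label{goal}
N_p(U-\mathbf 1_{\Omega_\ell}u,\,t)\le B\,\omega_p(t/\ell)\qquad(t>0,\ 4\le p\le\infty).
\end{equation}
\end{proposition}

\begin{proof}
By Montel's theorem it suffices to find $U\in\OO_0(\Omega_T)$ satisfying \eqref{goal} for $t<T$, with $B$ independent of $T$. Fix $T$. If $\ell\ge T$, take $U=u$. By downward induction on dyadic ranges of $\ell$, we may assume the assertion at all scales $\ell'\ge2\ell$.

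Let $\Lambda$ be large; the constants $C,c$ in this proof are independent of $\Lambda$ and $B$. For $k\ge0$ put
$$
L_k=2^k\ell,\quad\lambda_k=\Lambda\sqrt{\log(k+2)},\quad b_k=2^{k/2}\lambda_k,\quad\beta_k=2^{k/2}\min(\lambda_k,\sqrt p).
$$
Let $f=\A_\ell u$ and $H_0=0$. For $k\ge1$, let $H_k$ be given by Proposition \ref{cutoff} for $f/C_0$, $J=2^{k+1}$ and $\lambda=\lambda_k$. On $\Omega_{2L_k}$ the functions $f_k=f/(1+H_k)$ satisfy $|f_k|\le\min(|f|,Cb_k)$, and
$$
R_k:=f_k-f_{k+1}=f_k\frac{H_{k+1}}{1+H_{k+1}}-f_{k+1}\frac{H_k}{1+H_k}.
$$
If $\re H\ge0$, then $|H/(1+H)|\le\min(1,\sqrt2\re\sqrt H)$. Hence
$$|R_k|\le Cb_k\min(1,\re W_k),\qquad W_k:=\sqrt{H_k}+\sqrt{H_{k+1}},$$
and $W_k|_D\le e^{-c\lambda_k^2}$. Proposition \ref{rare} gives numbers $K_k\ge e^{c\lambda_k^2}\ge2$ and functions $R_k'\in\OO_0(\Omega_{2K_kL_k})$ such that, where defined,
\begin{equation}\label{Rk}
|R_k'|\le Cb_k,\qquad|R_k'-R_k|\le Cb_kd/L_k,\qquad N_1(R_k',t),\ N_1(R_k,t)\le Cb_ke^{-c\lambda_k^2}.
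\end{equation}
We have $N_p\le N_\infty^{1-1/p}N_1^{1/p}$ and $\lambda e^{-c\lambda^2/p}\le C\min(\lambda,\sqrt p)$. Therefore
\begin{equation}\label{Rkp}
N_p(R_k',t)\le C\beta_k,\qquad N_p(R_k'-R_k,t)\le C\beta_k(t/L_k)^{3/4},
\end{equation}
the first for $t<2K_kL_k$ and the second for $t<L_k$.

Let $\chi_k$ be the indicator function of $\Omega_{K_kL_k}$. The induction hypothesis at scale $K_kL_k$ gives $U_k\in\OO_0(\Omega_T)$ with
\begin{equation}\label{Uk}
N_p(U_k-\chi_kR_k',t)\le CBb_k\,\omega_p\Big(\frac t{K_kL_k}\Big)\le CB\lambda_kK_k^{-1/2}\omega_p(t/\ell).
\end{equation}
For $i\le m\le M$ we have the following identity on $\Omega_{L_m}\cap\Omega_T$:
\begin{equation}\label{tele}
f_M+\sum_{k=i}^{M-1}U_k=f_m+\sum_{k=i}^{m-1}\chi_kR_k'+\sum_{k=m}^{M-1}(R_k'-R_k)+\sum_{k=i}^{M-1}(U_k-\chi_kR_k').
\end{equation}
Define $U$ as the left side, with $i=0$ and $L_M\ge T$. No step has lowered the order of vanishing along $D$.

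Given $t<T$, let $m$ be the least index with $t<L_m$. Suppose $m\ge1$. By \eqref{gauss} and \eqref{Rkp}, the first three terms on the right of \eqref{tele} contribute to $N_p$ at most
$$
C\beta_m+C\sum_{k<m}\beta_k+C\sum_{k\ge m}2^{3(m-k)/4}\beta_k\le C\beta_m\le C\Lambda\,\omega_p(t/\ell).
$$
If $m=0$, then $\omega_p(t/\ell)=t/\ell$. Lemma \ref{average}(1) and \eqref{Rk} show that these three terms differ from $u$ by at most $C\Lambda t/\ell$. In both cases \eqref{Uk} gives
$$
N_p(U-\mathbf 1_{\Omega_\ell}u,t)\le\Big(C\Lambda+CB\sum_{k\ge0}\Lambda\sqrt{\log(k+2)}\,(k+2)^{-c\Lambda^2}\Big)\omega_p(t/\ell).
$$
Fix $\Lambda$ so large that the second term in the bracket is at most $B/2$. Then $B=2C\Lambda$ closes the induction.
\end{proof}

\begin{corollary}\label{approx}
Let $u$ be as in Proposition \ref{runge}. There are functions $F_i\in\mathcal E$, vanishing along $D$ to at least the order of $u$, such that
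$$
\|F_i\|_{\mathcal E}\le C_{\ell,i},\qquad N_p(F_i,t)\le C\sqrt{p(1+t)}\quad(4\le p<\infty).
$$
Moreover $F_i\to\A_\ell u$ uniformly on each $\Omega_L$, at a rate depending only on $n$, $\ell$ and $L$.
\end{corollary}

\begin{proof}
Repeat the construction, now with $U_k\in\OO_0(\Omega)$ given by Proposition \ref{runge}. By \eqref{Rk} and \eqref{Uk}, the two sides of \eqref{tele} converge as $M\to\infty$ to a function $F_i\in\OO_0(\Omega)$. For $t\ge L_i$ the estimates above give $N_p(F_i,t)\le C\omega_p(t/\ell)$. For $t<L_i$, taking $m=i$ gives $N_p(F_i,t)\le N_p(f,t)+C\omega_p(t/\ell)$. Both bounds in the statement now follow from $|f|\le Cd$ and \eqref{gauss}. Finally, on $\Omega_L$ and for large $i$,
$$
|F_i-f|\le|fH_i|+C\sum_{k\ge i}b_kL/L_k,
$$
and $|H_i|\le C_Le^{-c\lambda_i^2}$ by Harnack's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We show that $\psi$ has an extension with $\mathcal E$-norm at most $C_{n,m}\|\psi\|_\infty$. Let $\|\psi\|_\infty=1$ and take $g$ from Lemma \ref{linear}. Approximate $g$ by $\A_\ell g$ using Lemma \ref{average}(2), and then apply Corollary \ref{approx} to a multiple of $g$. For each $\epsilon>0$ this gives $F\in\mathcal E$, vanishing to order at least $m$ along $D$, with $|F-g|\le\epsilon$ on $\Omega_1$ and $\|F\|_{\mathcal E}\le C_{n,m,\epsilon}$. If $\epsilon=\epsilon(n,m)$ is small, the Cauchy estimates show that $F$ extends a differential $\psi'$ with $\|\psi-\psi'\|_\infty\le1/2$. Repeat with $\psi-\psi'$ and sum the resulting series in $\mathcal E$.
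\end{proof}

\subsection{Necessary growth of holomorphic functions}
From now on $\Sigma$ is compact. Let $f\in\OO_0(\Omega)$, and let $\gamma$ be a random point of $\Gamma\backslash\mathrm{Aut}(\B)$, distributed by the invariant probability measure. With $e_1$ the first coordinate vector, put
$$\mathbf f(a,b):=f(\gamma(ae_1),\gamma(be_1)),\qquad a,b\in\mathbb D.$$
Automorphisms of the disc $\mathbb De_1$ extend to $\B$. So the law of $\mathbf f$ is invariant under the diagonal action of $\mathrm{Aut}(\mathbb D)$, and $\E|\mathbf f(a,b)|^p=M_p(f,d(a,b))^p$. In particular $M_p(f,t)$ is nondecreasing in $t$. We write
$$\nabla_1\mathbf f=(1-|a|^2)\partial_a\mathbf f,\qquad\nabla_2\mathbf f=(1-|b|^2)\partial_b\mathbf f.$$

\begin{proof}[Proof of Theorem \ref{liouville}]
Since $D$ is compact, we may assume $f|_D=0$. In this proof constants may depend on $f$, $p$ and $\Sigma$.

\emph{Integral means.} It suffices to treat $p\le2$. Let $F=\mathbf f(0,\cdot)$ and $I(r)=\E|F(r)|^p$. By invariance,
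$$(1-r^2)^p\,\E|F'(r)|^p=\E|\partial_b\mathbf f(r,0)|^p.$$
The right side is nondecreasing in $r$, by rotation invariance and subharmonicity in the first variable. It is not identically zero. So H\"older's inequality gives, for $r$ near $1$,
$$
\E\big(|F(r)|^{p-2}|F'(r)|^2\big)\ge\big(\E|F'(r)|^p\big)^{2/p}I(r)^{1-2/p}\ge c(1-r)^{-2}I(r)^{1-2/p}.
$$
The Hardy--Stein identity reads
$$rI'(r)=p^2\int_0^r\E\big(|F(s)|^{p-2}|F'(s)|^2\big)\,s\,ds.$$
As $I^{1-2/p}$ is nonincreasing, we obtain $(I^{2/p})'(r)\ge c/(1-r)$ near $r=1$. Hence $M_p(f,t)^2\ge ct$ for large $t$.

\emph{Maximum modulus.} Suppose that $M_\infty(f,t)=o(v(t))$. Let $B_t$ be Brownian motion on $\B$ with generator $\frac12\Delta$, started uniformly in a fundamental domain. Its projection to $\Sigma$ is stationary and reversible. Since $\Delta\cosh d(z,\cdot)\le C\cosh d(z,\cdot)$, the maximal inequality for supermartingales gives
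\begin{equation}\label{escape}
\mathbb P\Big(\max_{s\le t}d(B_0,B_s)>Ct+y\Big)\le2e^{-y}.
\end{equation}
The function $\re f$ is harmonic in each variable. Its Riemannian gradient in $w$ is harmonic in $z$ and is $O(1+d)$. Let $\xi(s,t)$ be this gradient at $(B_s,B_t)$, and put $e(t)=\E|\xi(0,t)|^2$. By \eqref{escape}, $\re f(B_0,B_t)$ is a square integrable martingale. Its quadratic variation is
$$Q_t=\int_0^t|\xi(0,s)|^2ds.$$
Translate the path by an element of $\Gamma$ so that $B_t$ lies in the fundamental domain. By reversibility, $s\mapsto\xi(t-s,t)$ is then a martingale too. Consequently $e$ is nondecreasing, $\E|\xi(0,t)|\ge a:=\E|\xi(0,1)|>0$ for $t\ge1$, and
\begin{equation}\label{orth}
\E|\xi(0,s)-\xi(s-\tau,s)|^2=e(s)-e(\tau)\qquad(s\ge\tau).
\end{equation}
Also $te(t)\le\E Q_{2t}\le Cv(t)^2$ for $t\geq1$, by \eqref{escape}.

Let $K$ be a large integer. Then $e(K^{K+1})\le C\log K$. So there is $j\in\{1,\dots,K\}$ such that $\tau=K^j$ and $t=K\tau$ satisfy $e(t)-e(\tau)\le C(\log K)/K$. Put
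$$
Y=\int_\tau^t|\xi(s-\tau,s)|\,ds,\qquad Z=\int_\tau^t|\xi(0,s)-\xi(s-\tau,s)|\,ds.
$$
The variable $|\xi(s-\tau,s)|$ depends only on the projected path during $[s-\tau,s]$. By the Markov property and the spectral gap of $\Sigma$, the covariance of two such variables is at most $e(\tau)\min(1,e^{-c(|s-s'|-\tau)})$. Together with \eqref{orth} this gives
$$
\E Y\ge a(t-\tau),\qquad\operatorname{Var}Y\le Ct\tau e(\tau),\qquad\E Z^2\le t^2(e(t)-e(\tau)).
$$
Thus, outside an event of probability $C(\log K)/K$, we have $Y-Z\ge at/2$, and hence $Q_t\ge a^2t/4$.

On the other hand, $\log\log t\le2\log K$. For large $K$, our assumption and \eqref{escape} give
$$\max_{s\le t}|f(B_0,B_s)|\le\tfrac a2\sqrt{t\log K}$$
outside an event of probability $2e^{-t}$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $\re f(B_0,B_s)=\beta(Q_s)$ for a standard real Brownian motion $\beta$, possibly on a larger probability space. Therefore
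$$
\mathbb P\Big(|\beta(a^2t/4)|>\tfrac a2\sqrt{t\log K}\Big)\le C\frac{\log K}K.
$$
The left side is $K^{-1/2+o(1)}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Norm density for arbitrary weights requires a bound for $\A_\ell$ that is uniform in $\ell$. We use three classical results. Here $0<p<\infty$ and the norms are taken on the unit circle.

\smallskip
\noindent(HL) If $u$ is continuous on $\overline{\mathbb D}$ and log-subharmonic, its radial maximal function has $L^p$ norm at most $C_p\|u\|_p$ (Hardy--Littlewood).

\smallskip
\noindent(LP) For $F$ holomorphic near $\overline{\mathbb D}$ with $F(0)=0$, and $\kappa=2+2/p$, put
$$
gF(\xi)^2=\int_0^1(1-r)|F'(r\xi)|^2dr,\qquad g^*F(\xi)^2=\int_{\mathbb D}\Big(\frac{1-|\zeta|}{|\xi-\zeta|}\Big)^\kappa|F'(\zeta)|^2dA(\zeta).
$$
Then $c_p\|g^*F\|_p\le\|F\|_p\le C_p\|gF\|_p$; see \cite{Stein,FS2,Pavlovic}.

\smallskip
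\noindent(FS) The Hardy--Littlewood maximal operator is bounded on $L^q(\ell^s)$ for $1<q,s<\infty$ \cite{FS1}.

\begin{lemma}\label{fejer}
For $f\in\OO_0(\Omega)$, $0<p<\infty$, $t>0$ and all integers $\ell\ge2$,
$$M_p(\A_\ell f,t)\le C_pM_p(f,t)+C_{p,f}\sqrt{1+t}.$$
\end{lemma}

\begin{proof}
Constants may now depend on $p$. Put $x_s=\tanh(s/2)$ and $\|X\|=(\E|X|^p)^{1/p}$. Let $C_3$ be a large constant.

\emph{Step 1: the case $t\le C_3\ell$.} Put
$$f^+(z,w)=\max_{y\in[z,w]}|f(z,y)|,\qquad f^*(z,w)=\max_{x\in[z,w]}f^+(x,w).$$
Apply (HL) to $|\mathbf f(0,\zeta)|$ and to $\max_{0\le r\le1}|\mathbf f(\zeta,r\zeta)|$, and take expectations. This gives $M_p(f^*,t)\le CM_p(f^+,t)\le CM_p(f,t)$. By \eqref{sigma}, $|\A_\ell f|\le(1+d/\ell)f^*+C_f$, which settles this case.

\emph{Step 2: a square function.} Fix a large constant $R$, and define the stationary sequence
$$
X_j=\sup\big\{|\nabla_2\mathbf f(a,b)|:d(a,[x_{j-\ell},x_j])\le R,\ d(b,x_j)\le R\big\}.
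$$
With $\alpha_s=e^s/(1+e^s)$, the function $F(\zeta)=\A_\ell f(\gamma(0),\gamma(\zeta e_1))$ equals $\frac1\ell\int\mathbf f(\alpha_s\zeta,\alpha_{s+\ell}\zeta)\,ds$. We claim that for $u\ge0$,
\begin{equation}\label{square}
(1-x_u)|F'(x_u)|\le C\sum_{0\le k\le u}e^{k-u}X_k+C_f.
\end{equation}
For $\zeta\in B(x_u,1)$, the two arguments of $\mathbf f$ are at distance $O(e^{u-s})$ when $s>u$, and $O(e^{s+\ell})$ when $s<-\ell$. By the Cauchy estimate these ranges contribute at most $C_f$.

For $-\ell\le s\le u$, the points $a=\alpha_sx_u$ and $b=\alpha_{s+\ell}x_u$ are at bounded distance from $x_i$ and $x_j$, where $i=\lfloor\max(s,0)\rfloor$ and $j=\lfloor\min(s+\ell,u)\rfloor$. The derivative of the integrand, multiplied by $1-x_u$, is at most
$$Ce^{i-u}|\nabla_1\mathbf f(a,b)|+Ce^{j-u}|\nabla_2\mathbf f(a,b)|.$$
Here $|\nabla_2\mathbf f(a,b)|\le X_j$. For $a'\in B(a,1)$, integrate $\partial_b\mathbf f(a',\cdot)$ from $a'$ to $b$ by way of $[x_i,x_j]$. This gives $|\mathbf f(a',b)|\le C\sum_{k=i}^jX_k$, and hence the same bound for $|\nabla_1\mathbf f(a,b)|$. Each value of $i$, and each value of $j$, occurs on a set of $s$ of length at most $\ell+1$. This proves \eqref{square}. Applying (LP) to $F(x_t\,\cdot)$ and using rotation invariance, we get
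\begin{equation}\label{synthesis}
M_p(\A_\ell f,t)\le C\Big\|\Big(\sum_{0\le j\le t}X_j^2\Big)^{1/2}\Big\|+C_f\sqrt t.
\end{equation}

\emph{Step 3.} We show that for integers $L\ge\ell$ and $\rho=2L+2R+1$,
\begin{equation}\label{analysis}
\Big\|\Big(\sum_{j=\ell}^LX_j^2\Big)^{1/2}\Big\|\le CM_p(f,\rho+2).
\end{equation}
Put $o=x_{-R-1}$ and
$$V_j=\sup_{d(o,b)\le\rho}e^{-\kappa d(b,x_j)}|\nabla_2\mathbf f(o,b)|,\qquad\ell\le j\le L.$$
Move $o$ to the origin by a translation along the real axis. In the new coordinate, $\sum_je^{-2\kappa d(b,x_j)}\le C((1-|b|)/|1-b|)^\kappa$. The sub-mean value inequality on unit hyperbolic discs therefore bounds $(\sum V_j^2)^{1/2}$ by $Cg^*G(1)$, where $G(\zeta)=\mathbf f(0,x_{\rho+2}\zeta)$. By (LP),
\begin{equation}\label{V}
\Big\|\Big(\sum V_j^2\Big)^{1/2}\Big\|\le CM_p(f,\rho+2).
\end{equation}

Let $k_\theta$, $|\theta|\leq\pi$, be the rotation about $x_L$, and let $V_j(\theta)$ be the quantity $V_j$ for $\mathbf f(k_\theta\cdot,k_\theta\cdot)$. Take $a,b$ as in the definition of $X_j$, so that $d(a,x_s)\le R$ for some $s\in[0,j]$. Since $d(k_\theta o,b)\le\rho$,
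$$
|\nabla_2\mathbf f(k_\theta o,b)|\le e^{\kappa d(b,k_\theta x_j)}V_j(\theta)\le C(1+e^{L-j}|\theta|)^{2\kappa}V_j(\theta).
$$
The points $k_\theta o$ form the boundary of $B(x_L,L+R+1)$. The harmonic measure $\mu_a$ of $a$ in this disc has density at most $Ce^{L-s}(1+e^{L-s}|\theta|)^{-2}$. As $s\le j$, subharmonicity in the first variable gives
$$\log|\nabla_2\mathbf f(a,b)|\le C+\int\log V_j(\theta)\,d\mu_a(\theta).$$
Let $\epsilon=\min(p,2)/2$. By Jensen's inequality, $X_j^\epsilon$ is at most $C$ times the maximal function of $V_j(\cdot)^\epsilon$ at $0$. The same holds after every rotation. Now (FS) with exponents $p/\epsilon$ and $2/\epsilon$, invariance and \eqref{V} yield \eqref{analysis}.

Finally let $t>C_3\ell$. Split the sum in \eqref{synthesis} into eight blocks of diameter at most $t/8$. By stationarity each block can be translated into $[\ell,L]$ with $L=\lceil t/4\rceil$. For large $C_3$ we have $\rho+2\le t$, and \eqref{analysis} completes the proof.
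\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a dense sequence $(g_j)$ in $\OO_0(\Omega)$. For each $j$ and each integer $\ell\ge2$, Corollary \ref{approx}, applied to a multiple of $g_j$, gives a sequence in $\mathcal E$ converging to $\A_\ell g_j$. For each $m\ge1$, the proof of Theorem \ref{general} gives extensions in $\mathcal E$ of a basis of $H^0(\Sigma,S^mT^*_\Sigma)$. Let $\mathcal V\subset\mathbb C\oplus\mathcal E$ be the span of the constants and these countably many functions.

We construct a basis of $\mathcal V$ with linearly independent leading terms. Suppose finitely many elements have been chosen, and consider the next generator. While its leading term is a combination of their leading terms, subtract the corresponding combination. Each subtraction raises the order of vanishing, so the process stops. If the remainder is nonzero, add it to the list. Every nonzero symmetric differential is the leading term of an element of $\mathcal V$. Hence the leading terms of this basis form a homogeneous basis of $\bigoplus_mH^0(\Sigma,S^mT^*_\Sigma)$. Let $\Phi_*$ send each of them to the corresponding function. Then $\Phi_*$ is an injective linear extension map with image $\mathcal V$. The pointwise bound and (2) follow from the definition of $\mathcal E$.

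By Lemma \ref{average}(2), $\A_\ell g_j\to g_j$ locally uniformly as $\ell\to\infty$. This proves (1).

Suppose that $A^p_\nu(\Omega)$ contains a nonconstant function. Theorem \ref{liouville} gives $\int t^{p/2}d\nu<\infty$, so $\mathcal V\subset A^p_\nu(\Omega)$. By Corollary \ref{approx} and dominated convergence, the norm closure of $\mathcal V$ contains every $\A_\ell g_j$. By Lemma \ref{average}(1) and \eqref{gauss}, the map $\A_\ell\colon\OO_0(\Omega)\to A^p_\nu(\Omega)$ is continuous. So the closure contains $\A_\ell f$ for all $f\in\OO_0(\Omega)$. If moreover $f\in A^p_\nu(\Omega)$, then Lemma \ref{average}(2), Lemma \ref{fejer} and dominated convergence show that $\A_\ell f\to f$ in norm. This proves (3).
\end{proof}

\end{document}
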